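\documentclass[10pt]{amsart}
\usepackage[a4paper,text={140mm,215mm},centering]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\F{\mathbb{F}}
\def\Ker{\operatorname{Ker}}
\def\Hom{\operatorname{Hom}}
\def\sign{\operatorname{sign}}
\def\rhot{\rho^{(2)}}

\begin{document}

\title{Hidden torsion, finite covers, and homology cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{57M27, 57N70}
\keywords{Homology cobordism, 3-manifold, hidden torsion, signature defect}

\begin{abstract}
Cha and Orr found infinitely many homology equivalent hyperbolic
3-manifolds, no two of which are homology cobordant, on which the
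invariants from torsion-free groups, $p$-groups and iterated $p$-covers
all agree.  We give a short proof of their theorem that uses neither
homology localization nor the amenable $L^2$-signature theorem.
Ordinary signatures of finite covers distinguish the manifolds, and a
single cobordism shows that the other invariants agree.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{homology cobordism} from a closed 3-manifold $N$ to another one
$N'$ is a topological 4-manifold $W$ with $\partial W=N'\sqcup -N$ such
that both inclusions are isomorphisms on integral homology.  A signature
obstruction to the existence of $W$ requires a cover of $N$ that extends
over $W$ and has little relative homology there.  The standard sources
of such covers are finite $p$-groups and torsion-free solvable groups.
Cha and Orr \cite{CO} showed that these two sources miss some
information.  It is carried by curves that die in all nilpotent
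quotients of the fundamental group, yet have nontrivial finite order in
its homology localization.  They call such curves \emph{local hidden
torsion}.

\subsection{The main result}

We give a new proof of the main theorem of \cite{CO}.

\begin{theorem}[Cha--Orr {\cite[Theorem 1.2]{CO}}]\label{thm:main}
There is an infinite sequence of closed hyperbolic 3-manifolds
$M=M_0,M_1,\ldots$, with maps $f_i\colon M_i\to M$, such that:
\begin{enumerate}
\item Every $f_i$ is an integral homology equivalence.
\item No two of the $M_i$ are topologically homology cobordant.
\item $\rhot(M_i,\phi\circ f_{i*})=\rhot(M,\phi)$ for every homomorphism
  $\phi$ from $\pi_1(M)$ to a torsion-free group.  Harvey's invariants
  $\rho_n$ \cite{Ha} also agree on all the $M_i$.
\item For every prime $p$, the following invariants of $M$ and $M_i$
  agree, when their defining data are matched by pullback along $f_i$:
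  \begin{enumerate}
  \item multisignatures (Casson--Gordon invariants) of characters of
    $p$-power order;
  \item Atiyah--Patodi--Singer $\rho$-invariants of representations that
    factor through finite $p$-groups;
  \item the twisted torsion invariants of \cite{CF}, for representations
    that factor through finite $p$-groups;
  \item the Hirzebruch-type invariants of \cite{Ch10}, from iterated
    $p$-covers.
  \end{enumerate}
\end{enumerate}
\end{theorem}

Parts (3) and (4) are the precise form of the assertion in \cite{CO} that
earlier obstructions do not separate the examples.  Our $M_i$ belong to
the family considered there (Remark~\ref{rem:same}), so the new proof
does not come from passing to examples that are easier to detect.

The original proof computes the Vogel--Levine localization of a torus
bundle group, using spectral sequences and Cohn local modules.  It
realizes elements of the localization in 3-manifold groups, passes to a
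quotient in Strebel's class by a mixed-coefficient commutator series, and
applies the amenable signature theorem of \cite{CO12}.

Our argument runs as follows.  We write down an extension $\Lambda$ of
$\Z$ by a Heisenberg group, with a central element $\zeta$ of order 3.
By obstruction theory, homomorphisms to $\Lambda$ extend over every
homology cobordism.  The image of an extension is finitely generated, so
it has finite quotients in which $\zeta$ survives.  Counting mod 3 Betti
numbers shows that one of the resulting finite covers has signature defect
at most 1.  The finite group depends on the cobordism, but this does no
harm, because the defects of a fixed 3-manifold are uniformly bounded.
Next, adding two handles to the torus bundle gives a manifold in which a
double commutator $\alpha$ maps to $\zeta$, although all nilpotent
quotients are metabelian.  Tying knots of large signature along $\alpha$
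produces the $M_i$.

Several of these ideas are borrowed.  From \cite{CO} we take the torus
bundle, the role of central torsion, the handle attachment along an
equation, and the plan of tying knots and then applying Ruberman's
theorem.  Lemma~\ref{lem:extend} is an elementary form of the locality
statement in the appendix of that paper.  The Betti number count follows
Milnor \cite{Mi} and Casson and Gordon \cite{CG}; see \cite{FP} for a
general result of this kind.  Playing large knot signatures against the
Cheeger--Gromov bound is an idea of Cochran and Teichner \cite{CT}.  That
bound is the main outside input which \cite{CO} does not use.  Our choice
of knots follows \cite[Proposition~4.12]{Ch14}.  No result of \cite{CO}
is used in the proof.

\subsubsection*{Convention}
Manifolds are compact and oriented, and 3-manifolds are connected.  The
cover associated with a homomorphism to $G$ is the principal $G$-cover,
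which may be disconnected.  We write $[g,h]=ghg^{-1}h^{-1}$.

\section{A Heisenberg group and finite covers of homology cobordisms}

\subsection{Signature defects}

For a closed 3-manifold $N$ and $\phi\colon\pi_1(N)\to G$, let
$\rhot(N,\phi)$ denote the Cheeger--Gromov invariant.  We use three
standard facts.  See \cite{ChG,CW}, or \cite{Ch16} for a treatment in the
topological category.
\begin{enumerate}
\item[(R1)] If $V$ is a 4-dimensional cobordism from $N$ (possibly empty)
  to $N'$ and $\phi\colon\pi_1(V)\to G$ is a homomorphism, then
  \[
  \rhot(N',\phi)-\rhot(N,\phi)=\sign^{(2)}_G V-\sign V.
  \]
  For finite $G$, the term $\sign^{(2)}_G V$ is the ordinary signature of
  the $G$-cover of $V$, divided by $|G|$.
\item[(R2)] Composing $\phi$ with an injective homomorphism does not
  change $\rhot(N,\phi)$.
\item[(R3)] There is a constant $C(N)$ such that
  $|\rhot(N,\phi)|\le C(N)$ for all $G$ and $\phi$.
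\end{enumerate}
We need (R3) only for finite $G$.

\subsection{Extending homomorphisms}

Let $H$ be the set $\Q\times\Q\times\Q/\Z$ with the product
\begin{equation}\label{eq:product}
(a,b,c)(a',b',c')=(a+a',\,b+b',\,c+c'+ab').
\end{equation}
Let $\Lambda=H\rtimes\Z$, where the generator $t$ of $\Z$ acts by
$(a,b,c)\mapsto(-a,-b,c)$.  The subgroup $Z=\{(0,0,c)\}$ is central in
$\Lambda$, and $[(a,b,c),(a',b',c')]=(0,0,ab'-a'b)$.  Hence the elements
$u=(\frac13,0,0)$, $v=(0,1,0)$ and $\zeta=(0,0,\frac13)$ satisfy
\begin{equation}\label{eq:relations}
\begin{gathered}
tut^{-1}=u^{-1},\qquad tvt^{-1}=v^{-1},\qquad [u^3,v]=1,\\
[[t,u],[t,v]]=[u^{-2},v^{-2}]=\zeta.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:extend}
If $W$ is a homology cobordism from $N$, then every homomorphism
$\pi_1(N)\to\Lambda$ extends to $\pi_1(W)$.
\end{lemma}

\begin{proof}
The pair $(W,N)$ has the homotopy type of a finite CW pair.  We extend the
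homomorphism in turn to the groups $\Lambda/H$, $\Lambda/Z$ and $\Lambda$.
The three obstructions lie in $H^2(W,N;A)$, where $A$ is $\Z$, $H/Z=\Q^2$
and $Z=\Q/\Z$ respectively, with the conjugation action.

The first and last actions are trivial, so those cohomology groups vanish.
The action on $\Q^2$ is by a character
$\epsilon\colon\pi_1(W)\to\{\pm1\}$.  The finite free complex
$C^*(W,N;\Z_\epsilon)$ agrees mod 2 with the acyclic complex
$C^*(W,N;\Z)$.  So it is acyclic mod 2, and therefore acyclic over $\Q$.
Thus the middle group vanishes too.
\end{proof}

\subsection{An obstruction from finite covers}

\begin{theorem}\label{thm:obstruction}
Let $W$ be a homology cobordism from $N$ to $N'$, and let
$\phi\colon\pi_1(N)\to\Lambda$ be a homomorphism whose image $L$ contains
$\zeta$.  Then there are a finite group $F$ and homomorphisms
$\kappa\colon L\to F$ and $\psi\colon\pi_1(N')\to F$ such that
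$\kappa(\zeta)$ has order $3$ and
\[
|\rhot(N,\kappa\circ\phi)-\rhot(N',\psi)|\le1.
\]
\end{theorem}

\begin{proof}
Extend $\phi$ to $\Phi\colon\pi_1(W)\to\Lambda$ by
Lemma~\ref{lem:extend}.  Since $\pi_1(W)$ is finitely generated, there is
a multiple $n$ of $3$ such that the image of $\Phi$ lies in the subgroup
$H(n)\rtimes\Z$, where
\[
H(n)=\tfrac1n\Z\times\tfrac1n\Z\times\big(\tfrac1{n^2}\Z\big)/\Z.
\]
Let $q$ be the largest power of $3$ dividing $n^2$.  Let $P$ be the finite
3-group $(\Z/q)^3$ with the product \eqref{eq:product} and the same action
of $t$.  For each even $m>0$, the formula
$(a,b,c)\,t^k\mapsto(na,nb,n^2c)\,t^k$ defines a homomorphism
\[
\kappa\colon H(n)\rtimes\Z\longrightarrow F=P\rtimes\Z/m.
\]
The element $\kappa(\zeta)=(0,0,n^2/3)$ has order 3.  Let $\psi$ be the
restriction of $\kappa\circ\Phi$ to $\pi_1(N')$.  It remains to choose $m$.

Let $W_\infty$, $W_m$ and $\widetilde W$ be the covers of $W$ with groups
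$\Z=\Lambda/H$, $\Z/m$ and $F$.  Write $h_*$ for homology with
$\F_3$ coefficients, relative to the preimage of $N$.  For every $m\ge1$
there is Milnor's exact sequence
\[
h_k(W_\infty)\xrightarrow{\,t^m-1\,}h_k(W_\infty)\longrightarrow h_k(W_m)
\longrightarrow h_{k-1}(W_\infty).
\]
Taking $m=1$ and using $h_*(W)=0$, we see that $t-1$ is onto on the
finitely generated $\F_3[t^{\pm1}]$-module $h_k(W_\infty)$.  This module
therefore has no free summand, and so has finite dimension over $\F_3$.
Put $D=\dim h_1(W_\infty)+\dim h_2(W_\infty)$.  The sequence then gives
$\dim h_2(W_m)\le D$ for all $m$.

Now $\widetilde W\to W_m$ is a $P$-cover.  Since $P$ is a 3-group, the
module $\F_3[P]$ has a composition series with $|P|$ trivial factors.
Hence $\dim h_2(\widetilde W)\le|P|D$.  The same bound then holds for the
dimension of $H_2(\widetilde W,\widetilde N;\Q)$, where $\widetilde N$ is
the preimage of $N$.  Classes from $\widetilde N$ lie in the radical of
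the intersection form, so $|\sign\widetilde W|\le|P|D$.  As $\sign W=0$,
(R1) gives
\[
|\rhot(N,\kappa\circ\phi)-\rhot(N',\psi)|
=\frac{|\sign\widetilde W|}{m|P|}\le\frac Dm.
\]
Any even $m>D$ will do.
\end{proof}

\section{3-manifolds with hidden torsion}

\subsection{Construction of examples}

We use two classical results.  Stallings' theorem \cite{St} says that a
homomorphism which is bijective on $H_1$ and onto on $H_2$ induces
isomorphisms on all finite-stage lower central quotients.  The map on
fundamental groups induced by a homology equivalence satisfies these
hypotheses.  The second result provides hyperbolic manifolds.

\begin{theorem}[Ruberman \cite{Ru}; see also {\cite[Theorem A]{AKMR}}]
\label{thm:ruberman}
From every closed 3-manifold $N$ there is a smooth homology cobordism $U$
to a closed hyperbolic 3-manifold which is invertible.  In particular, $U$
embeds in $N\times[0,1]$ with $N=N\times0$.
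\end{theorem}

The projection $U\to N$ is a retraction, so it restricts to a homology
equivalence from the hyperbolic end to $N$.  A homology equivalence of
closed 3-manifolds has degree $\pm1$, and hence is onto on fundamental
groups.

\subsubsection*{The initial manifold}

\begin{proposition}\label{prop:seed}
There are a closed hyperbolic 3-manifold $M$, a homomorphism
$\phi_0\colon\pi_1(M)\to\Lambda$ and an element $\alpha\in\pi_1(M)$ such
that $\phi_0(\alpha)=\zeta$, and $\alpha$ is trivial in every nilpotent
quotient of $\pi_1(M)$.
\end{proposition}

\begin{proof}
Let $Y$ be the torus bundle over the circle with monodromy $-I$.  Its
fundamental group is the metabelian group
\[
\Gamma=\langle x,y,t\mid [x,y]=1,\ txt^{-1}=x^{-1},\ tyt^{-1}=y^{-1}\rangle.
\]
Attach to $Y\times[0,1]$ a 1-handle, giving a new generator $z$, and then a
2-handle imposing the relation
\[
x=z^2\,tz^{-1}t^{-1}.
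\]
The exponent sum of $z$ is 1, so the result is a homology cobordism $V_0$
from $Y$ to a 3-manifold $N$.  Viewed from $N$, the handles have index 2
and 3, so $\pi_1(N)\to\pi_1(V_0)$ is onto.  By \eqref{eq:relations},
\[
x\mapsto u^3,\qquad y\mapsto v,\qquad z\mapsto u,\qquad t\mapsto t
\]
defines a homomorphism $\pi_1(V_0)\to\Lambda$.

Let $M$ be the hyperbolic manifold obtained from $N$ by
Theorem~\ref{thm:ruberman}, and let $\phi_0$ be the composite
\[
\pi_1(M)\twoheadrightarrow\pi_1(N)\twoheadrightarrow\pi_1(V_0)
\longrightarrow\Lambda.
\]
Lift $t,z,y$ to $\tilde t,\tilde z,\tilde y\in\pi_1(M)$ and put
$\alpha=[[\tilde t,\tilde z],[\tilde t,\tilde y]]$.  Then
$\phi_0(\alpha)=\zeta$ by \eqref{eq:relations}.  Since $M$ is homology
cobordant to $Y$, Stallings' theorem shows that each nilpotent quotient of
$\pi_1(M)$ is a quotient of $\Gamma$.  It is therefore metabelian, and
$\alpha$ is trivial in it.
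\end{proof}

Fix $M$, $\phi_0$ and $\alpha$, and write $\pi=\pi_1(M)$.  Represent
$\alpha$ by an embedded curve with tubular neighborhood $T$.

\subsubsection*{Tying knots along $\alpha$}

By a \emph{coefficient system} we mean either a unitary representation
over a field with involution, or the von Neumann algebra of a group to
which the fundamental group maps.  The \emph{reduced form} of a 4-manifold
is its intersection form on $H_2$, with the given coefficients, modulo the
radical.  A form-preserving surjection induces an isomorphism of reduced
forms.  For a knot $K$, let $E_K$ be its exterior and $N_K$ its zero
surgery.

\begin{proposition}\label{prop:cobordism}
For every knot $K$ there are a smooth cobordism $V$ from $M$ to a closed
hyperbolic 3-manifold $M_K$, a retraction $r\colon V\to M$, and a
4-manifold $X\subset V$ with $\partial X=N_K$, such that:
\begin{enumerate}
\item The restriction $f_K\colon M_K\to M$ of $r$ is a homology
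  equivalence.
\item $r$ maps $X$ into $T$ and sends a meridian of $K$ to $\alpha$.  The
  reduced form of $X$ over $\Z$ is unimodular.
\item Pull back any finite cover of $M$, with any coefficient system on it,
  along $r$.  Then the resulting covers of $V$ and $X$ have isomorphic
  reduced forms.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $\Omega_3(S^1)=0$, the manifold $N_K$ bounds a connected 4-manifold
$X$ with a map $X\to S^1$ that induces an isomorphism
$H_1(N_K)\cong\Z$.  Thus $H_1(\partial X)\to H_1(X)$ is injective, and so
\[
H_2(X)\longrightarrow H_2(X,\partial X)\cong H^2(X)
\longrightarrow\Hom(H_2(X),\Z)
\]
is onto.  This means that the reduced form is unimodular.

The core of the surgery solid torus in $N_K$ is homotopic to a meridian of
$K$, so the map to $S^1$ yields a retraction of $X$ onto this solid torus.
Glue the solid torus to $T\times1$ to form
\[
V'=(M\times[0,1])\cup_T X.
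\]
This is a cobordism from $M$ to $M'=(M\smallsetminus\operatorname{int}T)\cup E_K$.
The retraction $X\to T$ and the projection of $M\times[0,1]$ define a
retraction $r\colon V'\to M$.  On $M'$ it is the identity outside $E_K$,
and it restricts to a homology equivalence $E_K\to T$.  By the
Mayer--Vietoris sequence, $M'\to M$ is a homology equivalence.

Apply Theorem~\ref{thm:ruberman} to $M'$, obtaining a cobordism
$U\subset M'\times[0,1]$ from $M'$ to a hyperbolic manifold $M_K$.  Set
\[
V=V'\cup U\ \subset\ V''=V'\cup(M'\times[0,1]),
\]
and extend $r$ over $V''$ by collapsing the collar.  Now (1) and (2) hold.

For (3), we take homology in the given cover with the given coefficients.
Inclusions of 4-manifolds preserve intersection forms.  The composite
$H_2(V')\to H_2(V)\to H_2(V'')$ is an isomorphism, so the second map is
onto.  Hence $V$, $V''$ and $V'$ have the same reduced form.  Since $X$
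retracts onto $T$ compatibly with the coefficients, $H_1(T)\to H_1(X)$ is
injective.  By the Mayer--Vietoris sequence,
$H_2(M)\oplus H_2(X)\to H_2(V')$ is onto.  The first summand maps into the
radical, as it comes from the boundary.  So $V'$ and $X$ have the same
reduced form.
\end{proof}

Let $\phi$ be any homomorphism from $\pi$ to a group.  Apply (R1) to $V$
and to $X$.  By Proposition~\ref{prop:cobordism}, the difference
$\rhot(M_K,\phi\circ f_{K*})-\rhot(M,\phi)$ is the $\rho$-invariant of
$N_K$ for the homomorphism with cyclic image that sends a meridian to
$\phi(\alpha)$.  By (R2), \cite[Proposition~5.1]{COT} and
\cite[Corollary~4.3]{Fr}, this invariant is an average of the
Levine--Tristram signature function $\sigma_K$:
\begin{equation}\label{eq:rho}
\rhot(M_K,\phi\circ f_{K*})-\rhot(M,\phi)=
\begin{cases}
\int_{S^1}\sigma_K(w)\,dw&\text{if $\phi(\alpha)$ has infinite order,}\\[3pt]
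\frac1d\sum_{w^d=1}\sigma_K(w)&\text{if $\phi(\alpha)$ has order $d$.}
\end{cases}
\end{equation}

Let $J$ be the trefoil with $\sigma_J(e^{2\pi i/3})=2$, and let $J'$ be its
$(3,1)$-cable.  Litherland's formula \cite{Li} gives
$\sigma_{J'}(w)=\sigma_J(w^3)$.  Let $K(n)$ be the connected sum of $n$
copies of $J\mathbin{\#}-J'$.  Its signature function is
$n(\sigma_J(w)-\sigma_J(w^3))$, and $\sigma_J(1)=0$.  Hence
\begin{equation}\label{eq:knots}
\int_{S^1}\sigma_{K(n)}(w)\,dw=0,\qquad
\frac13\sum_{w^3=1}\sigma_{K(n)}(w)=\frac{4n}3.
\end{equation}

Put $M_0=M$ and $f_0=\mathrm{id}$.  Given $M_0,\ldots,M_{i-1}$, choose
$n_i$ with
\begin{equation}\label{eq:large}
\tfrac43n_i>C(M)+C(M_j)+1\qquad\text{for all }j<i,
\end{equation}
and put $M_i=M_{K(n_i)}$ and $f_i=f_{K(n_i)}$.  These manifolds are
hyperbolic and satisfy Theorem~\ref{thm:main}(1).

\subsection{Homology cobordism classes}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
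Suppose there is a homology cobordism from $M_i$ to $M_j$, where $j<i$.
Since $f_{i*}$ is onto, $\phi_0\circ f_{i*}$ has the same image as
$\phi_0$, and this image contains $\zeta$.  Apply
Theorem~\ref{thm:obstruction} to $\phi_0\circ f_{i*}$ to obtain $\kappa$
and $\psi$.  The element $\kappa\phi_0(\alpha)=\kappa(\zeta)$ has order 3.
So \eqref{eq:rho}, \eqref{eq:knots} and (R3) give
\begin{align*}
\tfrac43n_i
&=\rhot(M_i,\kappa\circ\phi_0\circ f_{i*})-\rhot(M,\kappa\circ\phi_0)\\
&\le|\rhot(M_j,\psi)|+1+C(M)\ \le\ C(M_j)+1+C(M).
\end{align*}
This contradicts \eqref{eq:large}.
\end{proof}

\subsection{Invariants from torsion-free groups, $p$-groups, and iterated
$p$-covers}

Fix $i\ge1$, and let $V$ and $X$ be given by
Proposition~\ref{prop:cobordism} for the knot $K(n_i)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
If $\phi$ maps to a torsion-free group, then $\phi(\alpha)$ is trivial or
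has infinite order.  In both cases the right side of \eqref{eq:rho} is
zero, by \eqref{eq:knots} and $\sigma_K(1)=0$.

Harvey's $\rho_n$ is the $\rho$-invariant of the quotient of the
fundamental group by a term of its torsion-free derived series.  These
quotients are torsion-free \cite{Ha}.  By \cite[Theorem~4.1]{CH}, a
homomorphism of finitely presented groups that is injective on
$H_1(-;\Q)$ and onto on $H_2(-;\Q)$ induces injections of these quotients.
This applies to $f_{i*}$.  So $\rho_n(M_i)=\rho_n(M)$, by (R2) and the
preceding paragraph.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(4)]
Let $B$ be the reduced form of $X$ over $\Z$.  Suppose $\theta$ is a unitary
representation of $\pi$ of rank $k$, over a field of characteristic zero,
with $\theta(\alpha)=1$.  Its pullback to $X$ is trivial.  By
Proposition~\ref{prop:cobordism}, the $\theta$-twisted reduced form of $V$
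is then $B^{\oplus k}$, with scalars extended.  In particular
$\sign V=\sign B$.  Finite $p$-groups are nilpotent, so by
Proposition~\ref{prop:seed} all the representations in (a)--(c) kill
$\alpha$.

(a), (b).  Up to sign, the Atiyah--Patodi--Singer invariants of the two
ends of $V$ differ by $\sign_\theta V-k\sign V$ \cite{APS}, which is zero.
Multisignatures are the same defects for representations of rank one.

(c).  Here $\theta$ is the tensor product of a representation through a
$p$-group and a homomorphism to a free abelian group.  The torsion $\tau$
is defined up to sign, norms $\lambda\bar\lambda$, and elements of
$\det\theta(\pi)$.  With this indeterminacy, the torsion of the boundary of
a 4-manifold equals the determinant of its reduced form
\cite[Theorem~2.4]{CF}.  Since $\det B=\pm1$, we obtain
$\tau(M_i)\tau(-M)=1$.  The same theorem for $M\times[0,1]$ gives
$\tau(M)\tau(-M)=1$.  Hence $\tau(M_i)=\tau(M)$.

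(d).  The data for an invariant of \cite{Ch10} are a chain of subgroups
$\pi=\pi^0\rhd\pi^1\rhd\cdots\rhd\pi^s$, with finite abelian $p$-groups as
successive quotients, and a character $\chi\colon\pi^s\to\Z/d$ with $d$ a
power of $p$.  Put $\pi^{s+1}=\Ker\chi$.

Each $\pi^l$ contains a normal subgroup of $\pi$ of $p$-power index.
Indeed, if $Q\subset\pi^l$ is one, then $Q\cap\pi^{l+1}$ is normal of
$p$-power index in $Q$, and so is the intersection of its finitely many
conjugates in $\pi$.  Thus the data factor through a nilpotent quotient of
$\pi$.  The same holds for such data on $M_i$.  By Stallings' theorem,
pullback along $f_i$ is a bijection between the two sets of data.
Moreover, every conjugate of $\alpha$ lies in $\Ker\chi$.

Let $\widetilde V$ be the cover of $V$ determined by $\pi^s$.  The
invariant is the Witt class of the $\chi$-twisted form of a bounding
4-manifold, over $\Q(e^{2\pi i/d})$, minus that of the untwisted form.
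(One may bound several copies of the cover and divide by their number.)
By Novikov additivity, the invariants of the two ends of $\widetilde V$ are
defined simultaneously, and they differ by the corresponding Witt class of
$\widetilde V$.  The preimage of $X$ in $\widetilde V$ consists of
$[\pi:\pi^s]$ copies of $X$, and $\chi$ is trivial on each.  By
Proposition~\ref{prop:cobordism}(3), the twisted and untwisted reduced
forms of $\widetilde V$ are both the sum of $[\pi:\pi^s]$ copies of $B$.
So the difference is zero.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{remark}\label{rem:same}
We compare our examples with the original ones; nothing above depends on
this comparison.  By \cite[Theorem~3.1]{CO}, the homology localization
$\widehat\Gamma$ is the subgroup of $\Lambda$ in which the coordinates
$a,b,c$ have odd denominators, with $x\mapsto u^3$ and $y\mapsto v$.  Our
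homomorphism $\pi_1(V_0)\to\Lambda$ takes values in $\widehat\Gamma$ and
extends the localization map of $\Gamma$.  Such an extension is unique, so
$\phi_0$ is the localization map of $\pi$.  Thus $\alpha$ is local hidden
torsion, with image of order 3.  In view of \eqref{eq:knots}, the $M_i$ are
among the manifolds constructed in \cite[Section~5]{CO} for $p=3$.
\end{remark}

\end{document}
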